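\documentclass[11pt]{article}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hphi}{\hat{\varphi}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Sharp Gaps in the Uncertainty Principle for Kac Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
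\maketitle

\begin{abstract}
We prove that an element of a unimodular Kac algebra is a bi-shift of a biprojection as soon as its Donoho-Stark support product is less than $4/3$. The constant is optimal.
If the Kac algebra or its dual contains $\bR^n$ as a closed subgroup, we prove that the support product is at least $2^n$, and we construct Kac algebras in which Gaussians attain this bound. In particular, the theorem of Benedicks, Amrein and Berthier does not extend to Kac algebras.
\end{abstract}

\section{Introduction}

The uncertainty principle of Donoho and Stark \cite{DoSt} bounds from below the product of the sizes of the supports of a function and of its Fourier transform. For finite groups it was refined by Tao \cite{Tao}, Meshulam \cite{Mesh}, Goldstein, Guralnick and Isaacs \cite{GGI}, and Feng, Hollmann and Xiang \cite{FHX}. Massouli\'e \cite{Mass} recently studied functions on finite abelian groups for which the product is within a factor $1+\epsilon$ of its minimum. On $\bR^n$ the product is always infinite, by the theorem of Benedicks \cite{Ben} and Amrein and Berthier \cite{AmBe}. See \cite{Hogan,ArLu} for extensions to unimodular groups.

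For a nonzero element $w$ of a unimodular Kac algebra, the corresponding quantity is
$$\K(w)=\cS(w)\cS(\F(w)),$$
where $\cS$ is the Haar weight of the range projection. Crann and Kalantar \cite{CrKa} proved that $\K(w)\geq1$. Liu and Wu \cite{LW}, following their work with Jiang on subfactors \cite{JLW}, proved that $\K(w)=1$ exactly when $w$ is a bi-shift of a biprojection, and that these elements are also the minimizers of the Hirschman-Beckner uncertainty principle. The inequality and its equality case were extended to locally compact quantum groups in \cite{JLW18}. Smooth supports are treated in \cite{HLW}, and extremizers of related Hausdorff-Young inequalities in \cite{WuYang}.

These results leave two questions open. The first is what happens when $\K(w)$ is close to $1$. The second is what the best lower bound is when there is no biprojection, so that the value $1$ is not attained.

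In this paper, we show that the equality $\K(w)=1$ in the theorem of Liu and Wu can be weakened to an inequality with no loss in the conclusion, and we find the optimal such inequality.

\begin{main}[Theorem \ref{gap}]\label{main1}
Let $\G$ be a unimodular Kac algebra and $0\neq w\in L^2(\G)$. The following are equivalent:
\begin{itemize}
\item[(1)] $\cS(w)\cS(\F(w))<\frac43$;
\item[(2)] $\cS(w)\cS(\F(w))=1$;
\item[(3)] $w$ is a bi-shift of a biprojection.
\end{itemize}
The value $\frac43$ is attained on $\bZ_3$. It is isolated as well: the product never lies strictly between $\frac43$ and $\frac{\sqrt{33}-3}{2}=1.372\ldots$.
\end{main}

The equality case holds equally for subfactors and for general locally compact quantum groups, but there is no uniform gap in either of those settings (Remark \ref{nogap}).

For the second question, the classical theory suggests that $\K(w)$ should be infinite. This is false. The following sharp bound takes its place.

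\begin{main}[Theorems \ref{lower} and \ref{example}, Corollary \ref{exist}]\label{main2}
Let $\G$ be a unimodular Kac algebra and $0\neq w\in L^2(\G)$.
\begin{itemize}
\item[(1)] If $\G$ or $\hat{\G}$ contains $\bR^n$ as a closed subgroup, then $\cS(w)\cS(\F(w))\geq 2^n$.
\item[(2)] For every $n\geq1$ there are $\G$ and $w$ for which equality holds in (1).
\item[(3)] If $\G$ has no biprojection, then $\cS(w)\cS(\F(w))\geq\sqrt2$.
\end{itemize}
\end{main}

We do not determine the best constant in (3). By (1) and (2) it lies in $[\sqrt2,2]$. Nor do we claim that the width of the second gap in Main Theorem \ref{main1} is optimal.

For groups, statements of this kind are proved by comparing a function with its translates, as in \cite{AmBe,Four,GGI}, and our starting point is the same. The classical argument relies on the fact that the union of a set and a small translate of it is only slightly larger than the set. This fails for noncommuting projections. We use instead that the left support of one translate commutes with the right support of any other. For two translates this gives a gap in the spectrum of the autocorrelation of $w$, from which Main Theorem \ref{main1} follows. Applied to all derivatives of $w$, it gives the bound $2^n$.

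\section{Preliminaries}

Let $\varphi$ be a normal semifinite faithful trace on a von Neumann algebra $\M$. For a $\varphi$-measurable operator $x$, we write $\cR(x)$ for its range projection and put $\cS(x)=\varphi(\cR(x))$. Then $\cS(x^*)=\cS(x)$ and $\cS(x+y)\leq\cS(x)+\cS(y)$.
The generalized singular numbers $\mu_\tau(x)$, $\tau>0$, are finite and satisfy
\begin{equation}\label{mu}
\mu_{3\tau}(xyz)\leq\mu_\tau(x)\mu_\tau(y)\mu_\tau(z),\qquad \mu_\tau(x)\leq \tau^{-1/2}\|x\|_2 .
\end{equation}
A sequence tends to $0$ in measure if and only if each $\mu_\tau$ tends to $0$ along it. The functions $\mu_\tau$, and hence $\cS$ and $\|\cdot\|_1$, are lower semicontinuous for convergence in measure, and so for convergence in $L^2$. These facts can be found in \cite{FaKo}.

As in \cite{LW}, a unimodular Kac algebra is a locally compact quantum group $\G=(\M,\Delta,\varphi)$ whose left and right Haar weights are the same trace $\varphi$. The dual $\hat{\G}=(\hat{\M},\hat\Delta,\hphi)$ is again a unimodular Kac algebra. The algebra $\M$ acts on $\cH=L^2(\G)$ by left multiplication, and $\rho(a)\in\M'$ denotes right multiplication by $a\in\M$. The multiplicative unitary $W\in\M\overline{\otimes}\hat{\M}$ is given by
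$$W^*(x\otimes y)=\Delta(y)(x\otimes1),\qquad x,y\in L^2(\G)\cap L^\infty(\G).$$
We have $\Delta(a)=W^*(1\otimes a)W$ and $\hat\Delta(b)=\Sigma W(b\otimes1)W^*\Sigma$, where $\Sigma$ is the flip. The action of $b\in\hat{\M}$ on $\xi\in\cH$ is written $b\cdot\xi$, and $\omega_{\xi,\eta}(b)=\langle b\cdot\xi,\eta\rangle$. We put $(x\varphi)(a)=\varphi(ax)$. The following facts are standard \cite{KuVaes,KuVaes03,LWW}.
\begin{itemize}
\item[(F1)] The Fourier transform $\F(x)=(x\varphi\otimes\iota)(W)$ satisfies $\|\F(x)\|_\infty\leq\|x\|_1$. It extends to a unitary $\cH\to L^2(\hat{\G})$, and $\F(b\cdot\xi)=b\F(\xi)$.
\item[(F2)] For $b\in L^1(\hat{\G})\cap L^2(\hat{\G})$ we have $\F^{-1}(b)=(\iota\otimes b\hphi)(W^*)$. These elements are $\sigma$-weakly dense in $\M$ and form a core for the GNS map of $\varphi$.
\item[(F3)] For $x,y\in L^1(\G)\cap L^2(\G)$, the convolution $x*y=\F(x)\cdot y$ satisfies $\|x*y\|_1\leq\|x\|_1\|y\|_1$.
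\item[(F4)] The antipode $R$ is an involutive $*$-anti-automorphism with $\varphi R=\varphi$. It satisfies $R((\iota\otimes\omega)(W^*))=(\iota\otimes\omega)(W)$ and $\F(R(x)^*)=\F(x)^*$. Moreover $R(a)=\hat Ja^*\hat J$, where $\F(\hat J\xi)=\F(\xi)^*$.
\end{itemize}
If $0\neq x\in L^2(\G)$ and $\K(x)<\infty$, then $x$ and $\F(x)$ are integrable by H\"older's inequality. Hence both are also bounded.

A biprojection is a nonzero projection $B\in L^1(\G)$ such that $\F(B)$ is a multiple of a projection $\widetilde B$. Then $\widetilde B$ is a biprojection of $\hat{\G}$. A right shift of $B$ is a projection $B_g$ with $\varphi(B_g)=\varphi(B)$ and $B*B_g=\varphi(B)B_g$. A bi-shift of $B$ is a nonzero element $\F^{-1}(\widetilde B_h)*(B_gy)$, where $y\in\M$ and $B_g,\widetilde B_h$ are right shifts of $B,\widetilde B$.

\begin{theorem}[Liu and Wu {\cite[Main Theorem 1]{LW}}]\label{LWthm}
A nonzero $w\in L^1(\G)\cap L^2(\G)$ satisfies $\K(w)=1$ if and only if it is a bi-shift of a biprojection.
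\end{theorem}

\section{Main Results}

Throughout this section $\G$ is a unimodular Kac algebra, and $\Tr$ is the usual trace on $\mathcal{B}(\cH)$. We begin with a trace formula. Such formulas are known \cite{VaVD,CrKa}. We include a proof because we need it for left and right multiplication at the same time.

\begin{lemma}\label{trace}
Let $b\in\hat{\M}$ be a nonzero projection, and define $q\in\hat{\M}'$ by $\F(q\xi)=\F(\xi)b$. Then for every nonzero positive $a\in\M$,
$$\Tr(qaq)=\Tr(q\rho(a)q)=\Tr(bab)=\varphi(a)\hphi(b).$$
\end{lemma}
\begin{proof}
All four expressions are normal in $b$, so we may assume that $\hphi(b)<\infty$. Let $\eta=\F^{-1}(b)\in q\cH$, and let $(e_i)$ be an orthonormal basis of $q\cH$. Since $\F(e_i)=\F(e_i)b$, the functional $\F(e_i)\hphi$ equals $\omega_{e_i,\eta}$. By (F2) and (F4),
$$e_i=(\iota\otimes\omega_{e_i,\eta})(W^*),\qquad R(e_i)=(\iota\otimes\omega_{e_i,\eta})(W).$$
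As $1\otimes q$ commutes with $W$, we obtain
$$\sum_ie_ie_i^*=(\iota\otimes\omega_{\eta,\eta})(W^*(1\otimes q)W)=\hphi(b)1.$$
In the same way $\sum_iR(e_i)R(e_i)^*=\hphi(b)1$, that is, $\sum_ie_i^*e_i=\hphi(b)1$. Therefore $\Tr(qaq)=\sum_i\varphi(ae_ie_i^*)$ and $\Tr(q\rho(a)q)=\sum_i\varphi(e_i^*e_ia)$ both equal $\varphi(a)\hphi(b)$. Finally $\hat Jbab\hat J=qR(a)q$, and $\varphi R=\varphi$.
\end{proof}

Let $x\in\cH$ be nonzero with $\K(x)<\infty$. Its \emph{support projections} are the following three projections on $\cH$:
$$p=\cR(x),\qquad p'=\rho(\cR(x^*)),\qquad q:\xi\mapsto\F^{-1}\big(\F(\xi)\cR(\F(x)^*)\big).$$
They lie in $\M$, $\M'$ and $\hat{\M}'$ respectively, and each of them fixes $x$. By Lemma \ref{trace},
\begin{equation}\label{K}
\Tr(qpq)=\Tr(qp'q)=\K(x).
\end{equation}
In particular $\K(x)\geq1$. The next proposition is the key step towards Main Theorem \ref{main1}.

\begin{proposition}\label{spec}
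Suppose $\|x\|_2=1$ and $K=\K(x)<\frac32$. Put
$$\psi=x*R(x)^*,\qquad s=\frac{K-1}{2-K}<1.$$
Then the spectrum of $|\psi|$ is contained in $[0,s]\cup\{1\}$.
\end{proposition}
\begin{proof}
Define isometries $X,Y:\cH\to\cH\otimes\cH$ by $X\zeta=\zeta\otimes x$ and $Y=W^*X$. Since $\F(\psi)=\F(x)\F(x)^*$, we have $\F(\psi)\hphi=\omega_{x,x}$. Hence (F2) gives
\begin{equation}\label{psi}
\psi=X^*W^*X=X^*Y,
\end{equation}
and $\psi$ is a contraction.

Let $\kappa=K-1$, and let $e$ be the projection onto $\mathbb{C}x$, so that $XX^*=1\otimes e$. The positive operators $qpq$ and $qp'q$ fix $x$ and have trace $1+\kappa$. Hence both are at most $\kappa+(1-\kappa)e$. Consider the projections
$$P=\Delta(p)=W^*(1\otimes p)W,\qquad P'=1\otimes p'.$$
The ranges of $Y$ and $WX$ lie in $\cH\otimes q\cH$, because $1\otimes q$ commutes with $W$. Therefore
\begin{equation}\label{two}
Y^*P'Y\leq\kappa+(1-\kappa)\psi^*\psi,\qquad X^*PX\leq\kappa+(1-\kappa)\psi\psi^*.
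\end{equation}

We have $PY=Y$ and $P'X=X$. Moreover $P\in\M\overline{\otimes}\M$ commutes with $P'$. Let $\psi=v|\psi|$ be the polar decomposition. For $\zeta\in\cH$, by \eqref{two} and $\psi^*v=|\psi|$,
\begin{align*}
\langle|\psi|\zeta,\zeta\rangle&=\langle PY\zeta,P'Xv\zeta\rangle=\langle P'Y\zeta,PXv\zeta\rangle\\
&\leq\tfrac12\|P'Y\zeta\|^2+\tfrac12\|PXv\zeta\|^2\leq\kappa\|\zeta\|^2+(1-\kappa)\big\||\psi|\zeta\big\|^2.
\end{align*}
So every $t$ in the spectrum of $|\psi|$ satisfies
$$0\leq\kappa-t+(1-\kappa)t^2=(1-t)\big(\kappa-(1-\kappa)t\big).$$
Since $t\leq1$, either $t=1$ or $t\leq\kappa/(1-\kappa)=s$.
\end{proof}

For a group, the set where $|\psi|=1$ is the subgroup of translations that fix $x$ up to a phase. To obtain the analogue for Kac algebras we need a lemma.

\begin{lemma}\label{shift}
Let $u\in\M$ be a nonzero partial isometry, $B=u^*u$, and suppose $\beta=\varphi(B)<\infty$. For $y\in L^2(\G)\cap L^\infty(\G)$, the following are equivalent:
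\begin{itemize}
\item[(a)] $\F(u)\F(y)=\beta\F(y)$;
\item[(b)] $\Delta(y)(B\otimes1)=u\otimes y$.
\end{itemize}
If they hold, then $\Delta(E)(B\otimes1)=B\otimes E$ for every spectral projection $E$ of $y^*y$.
\end{lemma}
\begin{proof}
Condition (b) says that $W(u\otimes y)=B\otimes y$ in $\cH\otimes\cH$. For every $\xi\in\cH$,
$$\langle\F(u)\cdot y,\xi\rangle=\langle W(u\otimes y),B\otimes\xi\rangle .$$
So (b) implies (a). If (a) holds, then the inner product of $W(u\otimes y)$ and $B\otimes y$ is $\beta\|y\|_2^2$. This is also the squared norm of each of them, so they are equal.

Assume (b). Its adjoint is $(B\otimes1)\Delta(y^*)=u^*\otimes y^*$, whence
$$\langle W^*(u\otimes y^*),B\otimes y^*\rangle=(\varphi\otimes\varphi)\big((B\otimes y)\Delta(y^*)(u\otimes1)\big)=\beta\|y\|_2^2.$$
Comparing norms again gives $\Delta(y^*)(u\otimes1)=B\otimes y^*$. Therefore
$$\Delta(y^*y)(B\otimes1)=\Delta(y^*)(u\otimes y)=(B\otimes1)(1\otimes y^*y).$$
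An operator that intertwines two self-adjoint operators intertwines their spectral projections. This proves the last assertion.
\end{proof}

\begin{proposition}\label{stab}
In the setting of Proposition \ref{spec}, let $B$ be the spectral projection of $|\psi|$ at $1$, and let $\beta=\varphi(B)$. Then $\beta\leq\cS(x)$, and the following hold.
\begin{itemize}
\item[(1)] $\displaystyle 1-\frac{\beta}{\cS(x)}\leq\theta(K)$, where $\displaystyle\theta(K)=\frac{1-1/K}{1-s}=\frac{(K-1)(2-K)}{K(3-2K)}$.
\item[(2)] If $B\neq0$, then $B$ is a biprojection, $m=\cS(x)/\beta$ is an integer, and $K\leq m$.
\item[(3)] If $B\neq 0$ and $m=2$, then $K=2-2/N$ for an integer $N$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) By (F3) and the Cauchy-Schwarz inequality,
$$\beta\leq\|\psi\|_1\leq\|x\|_1^2\leq\cS(x),\qquad \|\psi\|_2^2=\hphi(|\F(x)|^4)\geq\frac{1}{\cS(\F(x))}=\frac{\cS(x)}{K}.$$
Proposition \ref{spec} gives $|\psi|^2\leq s|\psi|+(1-s)B$. Taking traces, we get $\cS(x)/K\leq s\cS(x)+(1-s)\beta$, which is (1).

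(2) The element $u=\psi B$ is a partial isometry with $u^*u=B$. By \eqref{psi}, $u=X^*W^*(B\otimes x)$. Since $\|u\|_2=\|B\|_2$ and $X$ is an isometry, $W^*(B\otimes x)=Xu=u\otimes x$. So Lemma \ref{shift} gives
\begin{equation}\label{cx}
c\,\F(x)=\F(x),\qquad\text{where } c=\F(u)/\beta .
\end{equation}
It follows that $c\,\F(\psi)=\F(\psi)$. By Lemma \ref{shift} with $y=\psi$,
$$\Delta(\psi)(B\otimes1)=u\otimes\psi,\qquad\Delta(B)(B\otimes1)=B\otimes B.$$
Hence also $\Delta(u)(B\otimes1)=\Delta(\psi)(B\otimes B)=u\otimes u$. Now apply Lemma \ref{shift} to the pairs $(u,u)$ and $(B,B)$ in place of $(u,y)$. It shows that $c$ and $c_0=\F(B)/\beta$ are idempotent. They are contractions by (F1), so they are projections, and both have trace $1/\beta$ because $\F$ is unitary. Thus $B$ is a biprojection. By \eqref{cx} we have $\cS(\F(x))\leq1/\beta$, that is, $K\leq m$.

We claim that for $y\in L^2(\G)\cap L^\infty(\G)$ with $0<\cS(y)<\infty$,
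\begin{equation}\label{integer}
c\,\F(y)=\F(y)\quad\Longrightarrow\quad\cS(y)/\beta\in\mathbb{N}.
\end{equation}
Indeed, Lemma \ref{shift} shows that $E=\cR(y^*)$ satisfies $(1\otimes E)W(B\otimes1)=W(B\otimes E)$. Applying $B\varphi\otimes\iota$ gives $Ec_0=c_0E$. So $c_0Ec_0$ is a projection on $\cH$, and its rank is $\cS(y)/\beta$ by Lemma \ref{trace}. This proves \eqref{integer}. The case $y=x$ shows that $m$ is an integer.

(3) By \eqref{cx}, $z=c-\cR(\F(x))$ is a projection. Since $\cS(x)=2\beta$, its trace is $\hphi(z)=(2-K)/(2\beta)>0$. Put $d=(u-\psi)/\beta$. Then
$$\|d\|_1=\frac{\|\psi\|_1-\beta}{\beta}\leq1,\qquad\F(d)=c-\frac1\beta\F(x)\F(x)^*.$$
So $\F(d)$ is a self-adjoint contraction in $c\hat{\M}c$ whose spectral projection at $1$ is $z$. As $\hphi(c)<\infty$, the averages $\frac1k\sum_{j=1}^k\F(d)^j$ converge to $z$ in $L^2(\hat{\G})$. By (F3) their inverse Fourier transforms have $L^1$ norm at most $1$. Hence $y=\F^{-1}(z)$ satisfies $\|y\|_1\leq1$, and
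$$\|y\|_\infty\leq\hphi(z)=\|y\|_2^2\leq\|y\|_\infty\|y\|_1\leq\|y\|_\infty.$$
Equality holds throughout. So $|y|$ is $\hphi(z)$ times a projection, and $\cS(y)=1/\hphi(z)$. By \eqref{integer}, $N=\cS(y)/\beta=2/(2-K)$ is an integer.
\end{proof}

\begin{theorem}\label{gap}
Let $0\neq w\in L^2(\G)$. If $\K(w)<\frac{\sqrt{33}-3}{2}$, then $\K(w)\in\{1,\frac43\}$. In particular, $\K(w)<\frac43$ if and only if $w$ is a bi-shift of a biprojection. The constant $\frac43$ cannot be increased.
\end{theorem}
\begin{proof}
Apply Proposition \ref{stab} to $x=w/\|w\|_2$. On $[1,\frac32)$, the inequality $\theta(K)<\frac23$ is equivalent to $K^2+3K-6<0$, which is our hypothesis. Thus $\beta>\cS(x)/3$. So $B\neq0$ and $m\in\{1,2\}$. If $m=1$, then $K=1$. If $m=2$, then $K=2-2/N$ with $1\leq K<\frac32$, so $K\in\{1,\frac43\}$.

The second assertion now follows from Theorem \ref{LWthm}. Finally, on $\bZ_N$ with the counting measure, $w=\delta_0-\delta_1$ has $\cS(w)=2$ and $\cS(\F(w))=(N-1)/N$. So $\K(w)=2-2/N$, which is $\frac43$ for $N=3$.
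\end{proof}

\begin{corollary}\label{exist}
If $\G$ has no biprojection, then $\K(w)\geq\sqrt2$ for all nonzero $w\in L^2(\G)$. If in addition $\G$ or $\hat{\G}$ is coamenable, then $\K(w)\geq\frac32$.
\end{corollary}
\begin{proof}
If $K=\K(w)<\sqrt2$, then $\theta(K)<1$. So the projection $B$ of Proposition \ref{stab} is nonzero, and it is a biprojection.

For the second assertion we may assume, by duality, that $\G$ is coamenable. Then there is a net of unit vectors $\zeta_i$ with $\|W(\zeta_i\otimes\xi)-\zeta_i\otimes\xi\|\to0$ for every $\xi\in\cH$ \cite{BeTu}. By \eqref{psi}, $\|\psi\|_\infty=1$. If $K<\frac32$, then $1$ is an isolated point of the spectrum of $|\psi|$, and again $B\neq0$.
\end{proof}

We now turn to the bound $2^n$.

\begin{definition}
We say that $\G$ \emph{contains $\bR^n$ as a closed subgroup} if there is a normal unital injective $*$-homomorphism from the group von Neumann algebra of $\bR^n$ to $\hat{\M}$ that intertwines the comultiplications.
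\end{definition}

In this case the images of the group elements form a strongly continuous unitary group $(u_t)_{t\in\bR^n}$ in $\hat{\M}$, with $\hat\Delta(u_t)=u_t\otimes u_t$. Its spectral measure vanishes on Lebesgue null sets. The $u_t$ act as translations, as in \cite{DeC}. Indeed,
$$(u_t\otimes1)W^*(u_t^*\otimes1)=W^*(1\otimes u_t),$$
so $u_t\F^{-1}(b)u_t^*=\F^{-1}(u_tb)$ for $b\in L^1(\hat{\G})\cap L^2(\hat{\G})$. By (F2), $\gamma_t=\operatorname{Ad}u_t$ restricts to a $\varphi$-preserving automorphism of $\M$, and $u_t\cdot y=\gamma_t(y)$ for all $y\in\cH$. Let $\partial_1,\ldots,\partial_n$ be the skew-adjoint generators of $(u_t)$.

\begin{lemma}\label{smooth}
Suppose $\G$ contains $\bR^n$ as a closed subgroup. If $0\neq y\in\cH$ and $\K(y)<\infty$, then $t\mapsto\gamma_t(y)$ is a smooth map from $\bR^n$ to $\cH$.
\end{lemma}
\begin{proof}
By induction it suffices to show, for each $j$, that $y$ is in the domain of $\partial_j$ and that $\K(\partial_jy)<\infty$. Let $p,p',q$ be the support projections of $y$. For $h>0$, write $\gamma_h$ for translation by $h$ in the $j$-th direction. It fixes no nonzero vector of $\cH$, so we may put
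$$y_h=\frac{\gamma_h(y)-y}{\|\gamma_h(y)-y\|_2}.$$
Then $qy_h=y_h$ and $(1-\gamma_h(p))(1-p')y_h=0$. Hence
$$y_h=T_hy_h,\qquad T_h=qp'+q\gamma_h(p)(1-p').$$
Since $\|\gamma_h(p)-p\|_2\to0$, Lemma \ref{trace} shows that $T_h$ converges in Hilbert-Schmidt norm as $h\to0$. The limit is compact. So along some sequence $h\to0$, the vectors $y_h$ converge to a unit vector $z$.

Choose a spectral projection $E$ of $\partial_j$ for a bounded set, with $Ez\neq0$. Then
$$h^{-1}\|\gamma_h(y)-y\|_2\,\|Ey_h\|_2=h^{-1}\|E(\gamma_h(y)-y)\|_2$$
is bounded. Hence $h^{-1}\|\gamma_h(y)-y\|_2$ is bounded along the sequence. By the spectral theorem and Fatou's lemma, $y$ is in the domain of $\partial_j$. Finally $\partial_jy\in q\cH$, so $\cS(\F(\partial_jy))\leq\cS(\F(y))$, and $\cS(\partial_jy)\leq2\cS(y)$ by lower semicontinuity.
\end{proof}

\begin{theorem}\label{lower}
Suppose $\G$ or $\hat{\G}$ contains $\bR^n$ as a closed subgroup. Then $\K(x)\geq2^n$ for every nonzero $x\in L^2(\G)$.
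\end{theorem}
\begin{proof}
By duality we may assume that $\G$ contains $\bR^n$. We may also assume that $\K(x)<\infty$. Let $p,p',q$ be the support projections of $x$. By Lemma \ref{smooth}, $\partial^\alpha x\in q\cH$ is defined for every multi-index $\alpha$. These vectors are linearly independent, because the zero set of a nonzero polynomial is a null set. Thus
$$V_k=\operatorname{span}\{\partial^\alpha x:|\alpha|\leq k\}\quad\text{has dimension}\quad N_k=\binom{k+n}{n}.$$
Put $N_{-1}=0$ and $P_{-1}=Q_{-1}=0$, and define projections in $\M$ by
$$P_k=\bigvee_{|\alpha|\leq k}\cR(\partial^\alpha x),\qquad Q_k=\bigvee_{|\alpha|\leq k}\cR((\partial^\alpha x)^*).$$

First we show that
\begin{equation}\label{size}
\varphi(P_k)\leq N_k\cS(x),\qquad\varphi(Q_k)\leq N_k\cS(x).
\end{equation}
Regard the row $(\partial^\alpha x)_{|\alpha|\leq k}$ as a matrix over $\M$. Its range projection has trace $\varphi(P_k)$. This row is the $L^2$ limit, as $h\to0$, of the rows of the corresponding difference quotients. Their entries are linear combinations of the $N_k$ elements $\gamma_{h\alpha}(x)$, $|\alpha|\leq k$. So their range projections lie under $\bigvee_{|\alpha|\leq k}\gamma_{h\alpha}(p)$, which has trace at most $N_k\cS(x)$. Lower semicontinuity gives the first bound in \eqref{size}. Taking adjoints gives the second.

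Next we show that for $k,l\geq-1$,
\begin{equation}\label{corner}
(1-P_k)\,y\,(1-Q_l)=0\qquad\text{for all }y\in V_m\text{ with }m\leq k+l+1.
\end{equation}
Let $x^+$ be the inverse of $x$ on its support, so that $x=xx^+x$. It is $\varphi$-measurable because $\cS(x)<\infty$. Fix $v\in\bR^n$ and consider the smooth $\cH$-valued function
\begin{align*}
f(h)&=(1-P_k)\gamma_{hv}(x)(1-Q_l)\\
&=\big[(1-P_k)\gamma_{hv}(x)\big]\,\gamma_{hv}(x^+)\,\big[\gamma_{hv}(x)(1-Q_l)\big].
\end{align*}
By Taylor's theorem, the two brackets have $L^2$ norms $O(|h|^{k+1})$ and $O(|h|^{l+1})$. The singular numbers of the middle factor do not depend on $h$. By \eqref{mu}, $h^{-j}f(h)\to0$ in measure for every $j\leq k+l+1$. If the first nonzero Taylor coefficient of $f$ had such an order $j$, then $h^{-j}f(h)$ would converge to it in $L^2$, a contradiction. Hence
$$\sum_{|\alpha|=j}\frac{v^\alpha}{\alpha!}(1-P_k)(\partial^\alpha x)(1-Q_l)=0,\qquad 0\leq j\leq k+l+1.$$
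Since $v$ is arbitrary, \eqref{corner} follows.

Now fix $0<r<1$ and put
$$A=\sum_{i\geq0}r^i(P_i-P_{i-1}),\qquad C=\sum_{j\geq0}r^j(Q_j-Q_{j-1}).$$
We have $A^2=(1-r^2)\sum_kr^{2k}P_k$, and $\sum_kN_kt^k=(1-t)^{-n-1}$. So by \eqref{size},
\begin{equation}\label{AC}
\varphi(A^2)\leq\frac{\cS(x)}{(1-r^2)^n},\qquad\text{and likewise}\qquad\varphi(C^2)\leq\frac{\cS(x)}{(1-r^2)^n}.
\end{equation}
A vector $y\in V_m$ is the orthogonal sum of the vectors $(P_i-P_{i-1})y(Q_j-Q_{j-1})$ with $0\leq i,j\leq m$. By \eqref{corner}, those with $i+j>m$ vanish. Hence
$$\langle A\rho(C)y,y\rangle\geq r^m\|y\|_2^2,\qquad y\in V_m.$$
The operator $A\rho(C)$ is positive. Summing over an orthonormal system adapted to $V_0\subset V_1\subset\cdots\subset q\cH$, we obtain
$$\Tr(qA\rho(C)q)\geq\sum_{m\geq0}(N_m-N_{m-1})r^m=\frac1{(1-r)^n}.$$
On the other hand, $A\rho(C)\leq\frac12(A^2+\rho(C^2))$ because $A$ and $\rho(C)$ commute. Lemma \ref{trace} and \eqref{AC} give
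$$\Tr(qA\rho(C)q)\leq\frac{\K(x)}{(1-r^2)^n}.$$
Therefore $\K(x)\geq(1+r)^n$, and we let $r\to1$.
\end{proof}

To see that this is sharp, we use the bicrossed product construction in the form given by Vaes and Vainerman \cite[Theorem 2.13]{VV}, \cite[Section 2]{VV2}. We recall the case that we need. Let $G_1,G_2$ be closed subgroups of a Lie group $\Gamma$, with $G_2$ abelian, $G_1\cap G_2=\{e\}$ and $G_1G_2=\Gamma$. For $g\in G_1$ and $s\in G_2$, write
$$gs=(g\triangleright s)(g\triangleleft s),\qquad g\triangleright s\in G_2,\quad g\triangleleft s\in G_1.$$
Then there is a locally compact quantum group with $\cH=L^2(G_1\times G_2)$ and the following properties.
\begin{itemize}
\item The algebra $\M=G_1\ltimes L^\infty(G_2)$ is generated by the left translations in $g$ and the multiplications by $f(g\triangleright s)$, $f\in L^\infty(G_2)$.
\item The algebra $\hat{\M}=L^\infty(G_1)\rtimes G_2$ is generated by the translations in $s$ and the multiplications by $f(g\triangleleft s)$, $f\in L^\infty(G_1)$.
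\item The left Haar weights are the dual weights of the Haar measures, and the embedding $L^\infty(G_2)\subset\M$ intertwines the comultiplications.
\end{itemize}
The example rests on the familiar fact that a round Gaussian on the plane is a product function both before and after a rotation by $\pi/4$.

\begin{theorem}\label{example}
For every $n\geq1$ there are a unimodular Kac algebra $\G$, whose dual contains $\bR^n$ as a closed subgroup, and a nonzero $w\in L^1(\G)\cap L^\infty(\G)$ with $\K(w)=2^n$. This Kac algebra has no biprojection.
\end{theorem}
\begin{proof}
The last assertion follows from Theorem \ref{lower}, since a biprojection has $\K=1$. As $\K$ is multiplicative under tensor products, it suffices to treat $n=1$.

Let $\Gamma$ be the group of isometries of $\bR^2$ whose linear part is a signed permutation matrix. Let $\sigma(v_1,v_2)=(v_2,v_1)$. The subgroups $G_1$ and $G_2$ consist respectively of the maps
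$$g_{a,\epsilon,\eta}(v)=(\epsilon v_1+a,\eta v_2),\qquad s_{b,k}(v)=\sigma^k(v)+(b,b),$$
where $a,b\in\bR$, $\epsilon,\eta\in\{\pm1\}$ and $k\in\{0,1\}$. The group $G_1$ is the stabilizer of the first coordinate axis, and $G_2\cong\bR\times\bZ_2$ acts simply transitively on the horizontal and vertical lines. So the construction applies. Direct computation gives
\begin{equation}\label{matched}
\begin{aligned}
g_{a,\epsilon,\eta}\,s_{b,0}&=s_{\eta b,\,0}\;g_{a+(\epsilon-\eta)b,\,\epsilon,\,\eta},\\
g_{a,\epsilon,\eta}\,s_{b,1}&=s_{a+\epsilon b,\,1}\;g_{-a+(\eta-\epsilon)b,\,\eta,\,\epsilon}.
\end{aligned}
\end{equation}
Both groups are unimodular, and by \eqref{matched} both actions preserve the Haar measures. Hence $\varphi$ and $\hphi$ are traces. Since $\varphi$ is a trace, the scaling group is trivial. Since $\hphi$ is also a trace, the modular element is trivial \cite{KuVaes03}. So $\G$ is a unimodular Kac algebra. The homomorphism $s_{b,k}\mapsto b$ gives embeddings $L^\infty(\bR)\subset L^\infty(G_2)\subset\M$ that intertwine the comultiplications. Thus $\hat{\G}$ contains $\bR$ as a closed subgroup.

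The space $G_1\times G_2$ has eight components, indexed by $(\epsilon,\eta,k)$. Each is a plane with coordinates $(a,b)$. We define two projections that preserve the $L^2$ space of every component.

Consider the four components with $k=1$. The projection onto them lies in $\M$. The corresponding corner of $\M$ contains the multiplications by $f(a+\epsilon b)$ and the translations in $a$. In the coordinates $(a+\epsilon b,b)$, these generate $\mathcal{B}(L^2(\bR))\otimes1$. Let $p_0\in\M$ correspond to the rank one projection onto $e^{-t^2}\in L^2(\bR)$.

Next consider the two components on which $g\triangleleft s=g_{a',-1,1}$ for some $a'$. They are $(-1,1,0)$, where $a'=a-2b$, and $(1,-1,1)$, where $a'=-a-2b$. The projection onto them lies in $\hat{\M}$. The corresponding corner of $\hat{\M}$ contains the multiplications by $f(a')$ and the translations in $b$. In the coordinates $(a',a)$, these generate $\mathcal{B}(L^2(\bR))\otimes1$. Let $q_0\in\hat{\M}$ correspond to the rank one projection onto $e^{-t^2/2}$.

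The only component on which both $p_0$ and $q_0$ are nonzero is $\Omega=(1,-1,1)$. Define $w\in\cH$ to be zero off $\Omega$, and on $\Omega$ put
$$w(a,b)=e^{-(a+b)^2}e^{-b^2}=e^{-(a+2b)^2/2}e^{-a^2/2}.$$
The first expression shows that $p_0w=w$, and the second that $q_0\cdot w=w$. Hence $\cR(w)\leq p_0$ and $\cR(\F(w))\leq q_0$. By Lemma \ref{trace},
$$\K(w)\leq\varphi(p_0)\hphi(q_0)=\Tr(q_0p_0q_0),$$
and the trace can be computed on $L^2(\Omega)$.

Divide by $w$ to identify $L^2(\Omega)$ with the $L^2$ space of the Gaussian probability measure proportional to $w^2\,da\,db$. Then $p_0$ and $q_0$ become the conditional expectations given $b$ and given $a$. The variables $a+b$ and $b$ are independent and identically distributed, so $a$ and $b$ have correlation $-1/\sqrt2$. The Hermite polynomial of degree $j$ in $a$ is therefore an eigenvector of $q_0p_0q_0$ with eigenvalue $2^{-j}$. These polynomials form an orthogonal basis of the range of $q_0$ in this space, so
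$$\Tr(q_0p_0q_0)=\sum_{j\geq0}2^{-j}=2.$$
Thus $\K(w)\leq2$, and in particular $w\in L^1(\G)\cap L^\infty(\G)$. By Theorem \ref{lower}, $\K(w)=2$.
\end{proof}

Liu and Wu proved Hardy's uncertainty principle for those $w$ with $\K(w)=1$ \cite[Main Theorem 2]{LW}. The dimension count of \cite{AmBe}, combined with \eqref{K}, gives the optimal range for that statement.

\begin{corollary}[Hardy's uncertainty principle]
Let $0\neq w\in L^2(\G)$ with $\K(w)<2$. If $x\in L^1(\G)\cap L^\infty(\G)$ satisfies $|x|\leq C|w|$ and $|\F(x)|\leq C'|\F(w)|$ for some constants $C,C'$, then $x\in\mathbb{C}w$. This can fail when $\K(w)=2$.
\end{corollary}
\begin{proof}
Let $p,p',q$ be the support projections of $w$. The hypotheses give $p'x=qx=x$. By \eqref{K}, the space of fixed vectors of $qp'q$ has dimension less than $2$, and it contains $w$. For the last assertion, take $w=\delta_0+2\delta_1$ and $x=\delta_0$ on $\bZ$.
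\end{proof}

\begin{remark}\label{nogap}
No constant larger than $1$ can replace $\frac43$ in the two wider settings where the equality case is known.

(1) Consider the compact quantum group $SU_\nu(2)$, $0<\nu<1$. The two off-diagonal coefficients of its fundamental representation have full support. Their Fourier transforms are multiples of the two off-diagonal matrix units in the corresponding block of $\hat{\M}$. The diagonal matrix units of this block have Haar weights $1+\nu^2$ and $1+\nu^{-2}$. So every number $1+\nu^2\in(1,2)$ occurs as a support product.

(2) Let $V$ be the generating object of the Temperley-Lieb category with loop value $\delta\geq2$, and let $X\subset V\otimes V$ be the simple object of dimension $\delta^2-1$. It defines an irreducible subfactor planar algebra with $2$-box space $\operatorname{End}(X\otimes X)$, in which the minimum of the support product is $(\delta^2-1)^2$ \cite{JLW}. Let $v:V\otimes V\to X\otimes X$ be obtained by inserting a cup between the two strands and projecting. Then $v^*v\geq\delta-2/\delta>0$, so $\cS(vv^*)=\delta^2$. The diagram $vv^*$ is invariant under the Fourier rotation. Its support product therefore exceeds the minimum by the factor $\delta^4/(\delta^2-1)^2$, which decreases to $1$ as $\delta\to\infty$.
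\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AmBe} W. O. Amrein and A. M. Berthier, On support properties of $L^p$-functions and their Fourier transforms, J. Funct. Anal. 24 (1977), 258--267.
\bibitem{ArLu} D. Arnal and J. Ludwig, Q.U.P. and Paley-Wiener properties of unimodular, especially nilpotent, Lie groups, Proc. Amer. Math. Soc. 125 (1997), 1071--1080.
\bibitem{BeTu} E. B\'edos and L. Tuset, Amenability and co-amenability for locally compact quantum groups, Internat. J. Math. 14 (2003), 865--884.
\bibitem{Ben} M. Benedicks, On Fourier transforms of functions supported on sets of finite Lebesgue measure, J. Math. Anal. Appl. 106 (1985), 180--183.
\bibitem{CrKa} J. Crann and M. Kalantar, An uncertainty principle for unimodular quantum groups, J. Math. Phys. 55 (2014), 081704.
\bibitem{DeC} J. De Canni\`ere, On the intrinsic group of a Kac algebra, Proc. London Math. Soc. (3) 40 (1980), 1--20.
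\bibitem{DoSt} D. L. Donoho and P. B. Stark, Uncertainty principles and signal recovery, SIAM J. Appl. Math. 49 (1989), 906--931.
\bibitem{FaKo} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, Pacific J. Math. 123 (1986), 269--300.
\bibitem{FHX} T. Feng, H. D. L. Hollmann and Q. Xiang, The shift bound for abelian codes and generalizations of the Donoho-Stark uncertainty principle, arXiv:1804.00367.
\bibitem{Four} J. J. F. Fournier, Sharpness in Young's inequality for convolution, Pacific J. Math. 72 (1977), 383--397.
\bibitem{GGI} D. Goldstein, R. M. Guralnick and I. M. Isaacs, Inequalities for finite group permutation modules, arXiv:math/0310169.
\bibitem{Hogan} J. A. Hogan, A qualitative uncertainty principle for unimodular groups of type I, Trans. Amer. Math. Soc. 340 (1993), 587--594.
\bibitem{HLW} L. Huang, Z. Liu and J. Wu, Quantum smooth uncertainty principles for von Neumann bi-algebras, arXiv:2107.09057.
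\bibitem{JLW} C. Jiang, Z. Liu and J. Wu, Noncommutative uncertainty principles, J. Funct. Anal. 270 (2016), 264--311.
\bibitem{JLW18} C. Jiang, Z. Liu and J. Wu, Uncertainty principles for locally compact quantum groups, J. Funct. Anal. 274 (2018), 2399--2445.
\bibitem{KuVaes} J. Kustermans and S. Vaes, Locally compact quantum groups, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 837--934.
\bibitem{KuVaes03} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, Math. Scand. 92 (2003), 68--92.
\bibitem{LWW} Z. Liu, S. Wang and J. Wu, Young's inequality for locally compact quantum groups, arXiv:1611.04630.
\bibitem{LW} Z. Liu and J. Wu, Uncertainty principles for Kac algebras, arXiv:1606.00051.
\bibitem{Mass} L. Massouli\'e, Uncertainty principles as forcing mechanisms, arXiv:2610.38909.
\bibitem{Mesh} R. Meshulam, An uncertainty inequality for finite abelian groups, European J. Combin. 27 (2006), 63--67.
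\bibitem{Tao} T. Tao, An uncertainty principle for cyclic groups of prime order, Math. Res. Lett. 12 (2005), 121--127.
\bibitem{VV} S. Vaes and L. Vainerman, Extensions of locally compact quantum groups and the bicrossed product construction, Adv. Math. 175 (2003), 1--101.
\bibitem{VV2} S. Vaes and L. Vainerman, On low-dimensional locally compact quantum groups, arXiv:math/0207271.
\bibitem{VaVD} S. Vaes and A. Van Daele, The Heisenberg commutation relations, commuting squares and the Haar measure on locally compact quantum groups, in: Operator Algebras and Mathematical Physics (Constan\c{t}a, 2001), Theta, Bucharest, 2003.
\bibitem{WuYang} J. Wu and F. Yang, Scaling Fourier inequalities for locally compact quantum groups, arXiv:2611.19855.
\end{thebibliography}

\end{document}
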